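\documentclass{amsart}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EP}{\mathcal{EP}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}[Thm]{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Equations in nilpotent groups without Siegel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duchin, Liang, and Shapiro that single
equations are decidable in two-step nilpotent groups with rank-one commutator.
Siegel's algorithm for quadratic diophantine equations is replaced by the
diagonalization of a $2\times 2$ integer matrix. The proof shows that an equation
in such a group is solvable as soon as it is solvable in every finite quotient.
We also recover, in all steps at once, their undecidability theorem for systems in
free nilpotent groups.
\end{abstract}
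\maketitle

\section{Introduction}

\subsection{The equation problems}

Let $w$ be a word in variables $x_1,\dots,x_n$ and constants from a group $G$.
Substituting group elements for the variables gives a map $G^n\to G$, and the
equation $w=1$ is solvable when the identity belongs to the set of values
$w(G^n)$. Following \cite{dls}, we write $\EP_1$ for the problem of deciding whether
one equation is solvable, and $\EP$ for the same problem for finite systems. We
write $N(p,q)$ for the free nilpotent group of step $p\ge2$ and rank $q\ge 2$, so
that $N(2,2)$ is the Heisenberg group $H(\Z)$. The results closest to ours are the
following.

\medskip

{\bf Single equations}
\begin{itemize}
\item One-variable equations are decidable in all two-step groups (Repin \cite{repin}),
and two-variable equations are decidable in $H(\Z)$ (Truss \cite{truss}).
\item $\EP_1$ is decidable in two-step groups with rank-one commutator
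(Duchin--Liang--Shapiro \cite{dls}) and in their finite extensions (Levine \cite{levine}).
\item Without the rank hypothesis, even equations $[x,y]=g$ can be undecidable in
a two-step group (Roman'kov \cite{rom16}).
\end{itemize}

{\bf Systems of equations}
\begin{itemize}
\item $\EP$ is undecidable in every $N(p,q)$ (Duchin--Liang--Shapiro \cite{dls}).
\item Independent systems in a nilpotent group can be decided in a finite quotient
(Roman'kov \cite{rom21}, extending A.~G.~Makanin \cite{makanin}). One equation is
independent when some variable has nonzero exponent sum.
\end{itemize}

Our purpose is to give an elementary proof of the main theorem of \cite{dls}, the
decidability of $\EP_1$, in its full generality and with torsion allowed. We show
that $w(G^n)$ is always a finite union of cosets of a normal subgroup. An
unsolvable equation is therefore already unsolvable in a finite quotient, and
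decidability follows by the classical argument of McKinsey \cite{mckinsey}. We have
not found the statements about cosets and finite quotients in the literature,
apart from the case of independent equations just mentioned. A last short section
treats systems.

\subsection{Relationship to number theory}

The proofs in \cite{dls} and \cite{levine}, which are the only ones we know, write
the unknowns in Mal'cev coordinates. This produces linear equations, congruences,
and a quadratic equation over $\Z$. After the linear equations and congruences are
eliminated, the quadratic equation is handed to Siegel's theorem \cite{siegel} that
integer solvability of an arbitrary quadratic equation is decidable. The real
difficulty lies in that theorem, which has to cope with Pell equations and
indefinite ternary forms, among others.

The quadratic equations that come from these groups are far from arbitrary. A
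commutator $[x,y]$ of two unknowns contributes a $2\times2$ determinant, and a
determinant takes every integer value on the kernel of any integral linear form.
So we can adjust the quadratic term of an equation without disturbing its linear
terms. This makes the set of values periodic, and modulo the period the group has
a center of finite index. The conclusion is in keeping with the classical
local-to-global theory of indefinite forms in four or more variables, but we use
none of that theory.

\subsection{Nilpotent groups}

As in \cite{dls}, nilpotent groups are finitely generated. We put
$[x,y]=x^{-1}y^{-1}xy$, nest longer commutators to the left, and denote the lower
central series by $G=G_1\supseteq G_2\supseteq\cdots$. In a two-step group $G_2$ is
central, so $xy=yx[x,y]$ and the commutator is bilinear:
$$[xy,z]=[x,z][y,z],\qquad [x,yz]=[x,y][x,z].$$
Such a group has {\em rank-one commutator} if $G_2\cong\Z\oplus T$ with $T$ finite.

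The decidability proof quotes two textbook facts. The first is Smith normal form:
for any $2\times 2$ integer matrix $M$ there are $U,V\in GL_2(\Z)$ with $UMV$
diagonal. The second is that finitely generated nilpotent groups are finitely
presented and, by a theorem of Hirsch, residually finite
\cite[Chapters 2 and 5]{robinson}. Residual finiteness means that any finite set of
nontrivial elements remains nontrivial in some finite quotient.

\section{Two-step groups}

Throughout this section $G$ is two-step nilpotent with rank-one commutator, and
$w$ is a word in $x_1,\dots,x_n$ with constants in $G$. Move the constants of $w$
to the left and sort the variables. Each interchange of adjacent letters creates a
central commutator, so by bilinearity we obtain the usual collected form
\begin{equation}\label{form}
w(x_1,\dots,x_n)=g\,\prod_i x_i^{e_i}\,\prod_{i<j}[x_i,x_j]^{e_{ij}}\,\prod_i[x_i,h_i],
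\end{equation}
valid for all $x_i\in G$, with fixed $g,h_i\in G$ and $e_i,e_{ij}\in\Z$.

\begin{lemma}\label{det}
There is an element $c\in G_2$ of infinite order such that, for all $u,v\in G$ and
$k\in\Z$, one can find $x,y\in G$ with
$$[x,y]=c^k\qquad\text{and}\qquad [x,u][y,v]=1.$$
\end{lemma}

\begin{proof}
Let $T$ be the torsion subgroup of $G_2$ and let $t=|T|$. The $t^{\rm th}$ powers in
$G_2$ form an infinite cyclic group $\langle z\rangle$. Since commutators generate
$G_2$, some $[a_0,b_0]$ has infinite order. Put $a=a_0^t$, $b=b_0^t$, and
$c=[a,b]=[a_0,b_0]^{t^2}$. By bilinearity, every commutator with first entry $a$ or
$b$ lies in $\langle z\rangle$.

Given a $2\times2$ integer matrix $X$, let $x=a^{X_{11}}b^{X_{12}}$ and
$y=a^{X_{21}}b^{X_{22}}$. Then $[x,y]=c^{\det X}$, while
$$[x,u][y,v]=[a,u]^{X_{11}}[b,u]^{X_{12}}[a,v]^{X_{21}}[b,v]^{X_{22}}=z^{\tr(MX)}$$
for an integer matrix $M$ that does not depend on $X$. Choose $U,V\in GL_2(\Z)$
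with $UMV$ diagonal, and take
$$X=VJU,\qquad J=\begin{pmatrix}0&1\\ \pm k&0\end{pmatrix},$$
with the sign that makes $\det X=k$. Then $\tr(MX)=\tr(UMV\cdot J)=0$.
\end{proof}

\begin{lemma}\label{period}
If some exponent $e_i$ or $e_{ij}$ in \eqref{form} is nonzero, then
$w(G^n)\langle c^d\rangle=w(G^n)$ for some integer $d\ne0$.
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_n\in G$ and $k\in\Z$. We will change the $x_i$ so as to multiply
the value of $w$ by $c^{dk}$. If some $e_i\neq0$, let $d=e_i$ and replace $x_i$ by
$x_ic^k$.

Otherwise all the $e_i$ vanish, and we let $d$ be a nonzero $e_{ij}$. As a function
of $x_i$ and $x_j$ alone, \eqref{form} now reads
$g'[x_i,x_j]^d[x_i,u][x_j,v]$ for some $g',u,v\in G$. Replacing $x_i$ by $x_ix$ and
$x_j$ by $x_jy$ multiplies this by
$$[x,y]^d\,[x,x_j^du]\,[y,x_i^{-d}v].$$
By Lemma~\ref{det}, we can choose $x$ and $y$ to make this factor $c^{dk}$.
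\end{proof}

\begin{theorem}\label{main}
Let $G$ be a two-step nilpotent group with rank-one commutator, such as $H(\Z)$.
\begin{enumerate}
\item[(a)] For every word $w$ with constants, $w(G^n)$ is a finite union of cosets of a
normal subgroup $L$ of $G$.
\item[(b)] An equation is solvable in $G$ if and only if it is solvable in every finite
quotient of $G$.
\item[(c)] $\EP_1$ is decidable in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If all the $e_i$ and $e_{ij}$ vanish, then $w(G^n)=gL$, where $L$ is the image of
the homomorphism $G^n\to G_2$ given by $\prod_i[x_i,h_i]$.

Otherwise take $d$ from Lemma~\ref{period} and let $\bar G=G/\langle c^d\rangle$. Since
$G_2$ has rank one, $\bar G_2$ is finite. If $s_1,\dots,s_l$ generate $\bar G$, then its
center $Z$ is the kernel of the homomorphism $x\mapsto([x,s_1],\dots,[x,s_l])$ to the
finite group $(\bar G_2)^l$. Hence $\bar G=RZ$ for a finite set $R$. For $r_i\in R$ and
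$z_i\in Z$ we have
$$w(r_1z_1,\dots,r_nz_n)=w(r_1,\dots,r_n)\,z_1^{e_1}\cdots z_n^{e_n}.$$
The products $z_1^{e_1}\cdots z_n^{e_n}$ form a central subgroup $\bar L$, and so
$w(\bar G^n)=w(R^n)\bar L$. By Lemma~\ref{period}, $w(G^n)$ is the full preimage of this
set in $G$. Let $L$ be the preimage of $\bar L$.

(b) A solution in $G$ gives a solution in each quotient. If there is no solution in
$G$, then by (a) the word $w$ takes finitely many values in $G/L$, all nontrivial.
These remain nontrivial in some finite quotient of $G/L$, and there $w=1$ has no
solution.

(c) Fix a finite presentation of $G$ and run two searches in parallel. The first
lists tuples of words in the generators, together with consequences of the
relators, looking for a solution. The second lists homomorphisms from $G$ to finite
groups, looking for one under which the equation becomes unsolvable. By (b),
exactly one of the searches succeeds.
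\end{proof}

\begin{remark}
The algorithm needs only a presentation of $G$, so it is uniform in the group. For
a fixed group one can also write the cosets down directly. If $m=|\bar G_2|$, then the
proof of (a) works with $Z$ replaced by the central subgroup generated by $\bar G_2$ and
the $s_i^m$, and with $R=\{s_1^{k_1}\cdots s_l^{k_l}:0\le k_i<m\}$. For example, in $H(\Z)$
with generators $a,b$ and $c=[a,b]$, the equation
$$[x,y]^d\,[x,a^\alpha b^\beta]\,[y,a^\gamma b^\delta]=c^k$$
is solvable exactly when $\gcd(d,\alpha,\beta,\gamma,\delta)$ divides $k$. Indeed,
Lemma~\ref{period} lets us work modulo $c^d$, where the first factor disappears.
\end{remark}

\begin{remark}
The rank hypothesis enters twice. It makes $[x,u][y,v]=1$ a single linear condition
in Lemma~\ref{det}, and it makes $\bar G_2$ finite. We do not recover Levine's theorem on
finite extensions. There one meets terms $[x,\phi(x)]$ with $\phi$ an automorphism, and
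these can contribute forms such as $A^2+B^2$, whose values are not periodic.
\end{remark}

\section{Free nilpotent groups}

In a system, extra equations can force the matrix $X$ to be diagonal, and its
determinant is then a product of two unknown integers. This is the encoding used
for $N(2,q)$ in \cite{dls}; the idea of reading multiplication from commutators goes
back to Mal'cev \cite{malcev}. Higher steps receive a separate argument in \cite{dls}.
Our only change is to pad the commutator, so that one encoding serves for every step.

Let $a,b$ be the free generators of $N(p,2)$, and let $A(u),B(u)$ be their exponent sums
in $u$. Write $\{u,v\}=[u,v,b,\dots,b]$, with $p$ entries in all, and $z=\{a,b\}$.

\begin{lemma}\label{pad}
In $G=N(p,2)$ we have $\{u,v\}=z^{A(u)B(v)-B(u)A(v)}$, and $z$ has infinite order.
\end{lemma}

\begin{proof}
In any group, commutation induces bilinear maps
$G_i/G_{i+1}\times G/G_2\to G_{i+1}/G_{i+2}$ \cite[\S5.2]{robinson}. Since $G_{p+1}=1$, it
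follows that $\{u,v\}$ is a bilinear map on $G/G_2\cong\Z^2$ with values in $G_p$. It is
alternating, which gives the formula.

Let $\Lambda=\Z[\tau]/(\tau^p)$ and $\Gamma=\Lambda\rtimes\langle\sigma\rangle$, where
$\sigma^{-1}f\sigma=(1+\tau)f$ for $f\in\Lambda$. Then $[f,\sigma]=\tau f$ and
$\Gamma_{i+1}\subseteq\tau^i\Lambda$ for $i\ge1$, so $\Gamma_{p+1}$ is trivial. Thus there is a
homomorphism $G\to\Gamma$ sending $a$ to $1\in\Lambda$ and $b$ to $\sigma$. It sends $z$ to
$\tau^{p-1}$, which has infinite additive order.
\end{proof}

\begin{theorem}
$\EP$ is undecidable in $N(p,q)$ for all $p,q\ge2$.
\end{theorem}

\begin{proof}
There are homomorphisms in both directions between $N(p,2)$ and $N(p,q)$ that preserve
$a$ and $b$. A system whose constants are words in $a,b$ is therefore solvable in both
groups or in neither, and we may take $q=2$.

Matiyasevich's theorem \cite{mat} says that integer solvability of polynomial equations
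is undecidable. Introducing new unknowns for products, we get the same for systems
$$\alpha_i+\sum_j\beta_{ij}r_j+\sum_{j,k}\gamma_{ijk}r_jr_k=0.$$
For each integer unknown $r_j$, take group variables $y_j,y_j'$ subject to
$$\{a,y_j\}=1,\qquad\{y_j',b\}=1,\qquad\{y_j,b\}=\{a,y_j'\}.$$
By Lemma~\ref{pad}, these say exactly that the images of $y_j$ and $y_j'$ in $\Z^2$ are
$(r_j,0)$ and $(0,r_j)$ for some integer $r_j$, which is arbitrary. Then
$\{y_j,b\}=z^{r_j}$ and $\{y_j,y_k'\}=z^{r_jr_k}$. So the further equations
$$z^{\alpha_i}\prod_j\{y_j,b\}^{\beta_{ij}}\prod_{j,k}\{y_j,y_k'\}^{\gamma_{ijk}}=1$$
hold if and only if the $r_j$ solve the integer system.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dls} M.~Duchin, H.~Liang, and M.~Shapiro, {\em Equations in nilpotent groups},
Proc. Amer. Math. Soc. {\bf 143} (2015), 4723--4731.

\bibitem{levine} A.~Levine, {\em Equations in virtually class 2 nilpotent groups},
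J. Groups Complex. Cryptol. {\bf 14} (2022), no.~1, 2:1--2:17.

\bibitem{makanin} A.~G.~Makanin, {\em Residual finiteness of equations in finitely
generated nilpotent groups}, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. (1992), no.~1, 48--51.

\bibitem{malcev} A.~I.~Mal'cev, {\em On a correspondence between rings and groups},
Mat. Sb. {\bf 50} (1960), 257--266.

\bibitem{mat} Yu.~V.~Matiyasevich, {\em The Diophantineness of enumerable sets},
Dokl. Akad. Nauk SSSR {\bf 191} (1970), 279--282.

\bibitem{mckinsey} J.~C.~C.~McKinsey, {\em The decision problem for some classes of
sentences without quantifiers}, J. Symbolic Logic {\bf 8} (1943), 61--76.

\bibitem{repin} N.~N.~Repin, {\em The solvability problem for equations in one unknown in
nilpotent groups}, Math. USSR-Izv. {\bf 25} (1985), 601--618.

\bibitem{robinson} D.~J.~S.~Robinson, {\em A course in the theory of groups}, 2nd ed.,
Graduate Texts in Mathematics 80, Springer, 1996.

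\bibitem{rom16} V.~A.~Roman'kov, {\em Diophantine questions in the class of finitely
generated nilpotent groups}, J. Group Theory {\bf 19} (2016), 497--514.

\bibitem{rom21} V.~A.~Roman'kov, {\em Solvability of independent systems of equations in
finitely generated nilpotent groups}, Math. Notes {\bf 110} (2021), 560--564.

\bibitem{siegel} C.~L.~Siegel, {\em Zur Theorie der quadratischen Formen},
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), 21--46.

\bibitem{truss} J.~K.~Truss, {\em Equation-solving in free nilpotent groups of class 2
and 3}, Bull. London Math. Soc. {\bf 27} (1995), 39--45.

\end{thebibliography}

\end{document}
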